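# Exact number of bound states of a fractional nonlinear surface impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a power-law nonlinear impurity on a hypercubic lattice of dimension $D\ge2$, with a fractional Laplacian of exponent $0<\alpha\le1$. The impurity sits in the bulk or on a face, edge or corner. We prove that there are at most two bound states, for every fractional exponent, nonlinearity power and sign of the impurity. We give their exact number and show that, when two coexist, one is orbitally stable and the other unstable. The same holds at the surface of a half-space obtained by cutting the long-range bonds, where the method of images does not apply. On the square lattice, a small exponent removes the second state of a positive impurity, and the energy tends to $\chi+3$ as $\alpha\to0$, where $\chi$ is the impurity strength.

## 1. Introduction

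A derivative of non-integer order is a nonlocal operator. On a lattice, a fractional power of the Laplacian couples every pair of sites, with a range set by one exponent $\alpha$. A single nonlinear impurity is a convenient probe of this nonlocality, since its bound states are fixed by one lattice Green function.

For $\alpha=1$, the problem was treated in the bulk in Refs. [2,3], and near the edge and corner of a square lattice in Ref. [4]. The last work also found that the second state at a corner disappears at large impurity strength. Molina [1] extended the edge and corner problem to $\alpha<1$. Using images and numerical Green functions, he found a threshold for binding, followed by one state for a linear impurity and up to two for a cubic one. In these works the number of nonlinear states is read from plots, and their stability is argued informally. Rigorous results exist for a linear bulk impurity [5] and for the spectral theory of separable fractional operators on half-lattices [6]. We know of no proof of the nonlinear count for $D\ge2$, even at $\alpha=1$.

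In this work we prove the count in all dimensions $D\ge 2$ and for all powers, for the image lattice of Ref. [1] and for a half-space with its bonds cut. The key fact is that the phase of the local Green function is monotone across the band. Such functions are called starlike, and their general theory is due to others [8–11]. Our contribution is to show that fractional powers and walls preserve this property on the hypercubic lattice, and to derive the count from it.

## 2. The model

The lattice is $\mathbb N_0^m\times\mathbb Z^n$, with $D=m+n\ge2$, and the impurity is at the origin. The edge and corner of Ref. [1] are $(D,m)=(2,1)$ and $(2,2)$, while $m=0$ is the bulk. The amplitudes obey

$$i\dot C_{\bf j}+\big((2D-L)C\big)_{\bf j}+\chi\,\delta_{{\bf j},0}|C_{\bf j}|^\beta C_{\bf j}=0. \tag{1}$$

On $\mathbb Z^D$, $L=(-\Delta)^\alpha$ has the symbol $(\sum_i4\sin^2(k_i/2))^\alpha$. We treat two kinds of wall, which coincide for $\alpha=1$.

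- **Image lattice**, $0\le m\le D$. Here $L$ acts on amplitudes that are odd across each wall $j_i=-1$. Thus $L=A^\alpha$, with $A$ the Dirichlet Laplacian. Its Green function is the image sum of Ref. [1].
- **Cut lattice**, $m=1$. The amplitudes vanish outside the half-space, and the remaining matrix elements of $(-\Delta)^\alpha$ keep their bulk values.

In both cases the spectrum of $L$ is $[0,\Lambda]$, with $\Lambda=(4D)^\alpha$. A bound state is a solution $e^{i\lambda t}\phi$ with $\|\phi\|=1$ and $\lambda$ outside the band $[2D-\Lambda,2D]$, counted up to a phase.

For $\chi>0$ put $X=L$ and $z=\lambda-2D$. For $\chi<0$ put $X=\Lambda-L$ and $z=2D-\Lambda-\lambda$. The stationary equation becomes $(z+X)\phi=|\chi||\phi_0|^\beta\phi_0\,\delta$, where $\delta$ is the unit vector at the impurity. Define

$$M_j(z)=\langle\delta,(z+X)^{-j}\delta\rangle .$$

Then $\phi\propto(z+X)^{-1}\delta$, $|\phi_0|^2=M_1^2/M_2$ and $|\chi||\phi_0|^\beta M_1=1$. Hence bound states correspond one-to-one to the roots $z>0$ of the equation used in Ref. [1],

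$$|\chi|=\Gamma(z)\equiv\frac{M_2^{\beta/2}}{M_1^{\beta+1}} . \tag{2}$$

For $\beta=0$, $\Gamma$ increases, so there is one state if $|\chi|>1/M_1(0)$ and none otherwise. For $\beta>0$,

$$\frac{\Gamma'}{\Gamma}=\beta\,\frac{M_2}{M_1}\Big(1+\frac1\beta-R\Big),\qquad R\equiv\frac{M_1M_3}{M_2^2}. \tag{3}$$

For a general spectral measure, $R$ need not be monotone.

The operator $A$ separates in the coordinates. Its spectral density at the origin is therefore $\theta^{*n}*\sigma^{*m}$, where, on $(0,4)$,

$$\theta(x)=\frac1{\pi\sqrt{x(4-x)}},\qquad \sigma(x)=\frac{\sqrt{x(4-x)}}{2\pi}.$$

This density is positive on $(0,4D)$ and symmetric about $2D$.

For any density $\rho$ we write $g(\zeta)=\int\rho(y)\,dy/(\zeta-y)$ and $g(x+i0)=H(x)-i\pi\rho(x)$. For the square lattice [7], with $k=|x-4|/4$ and $k'=\sqrt{1-k^2}$,

$$\rho_b\equiv\theta*\theta=\frac{K(k')}{2\pi^2},\qquad H_b={\rm sgn}(x-4)\frac{K(k)}{2\pi}. \tag{4}$$

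Since $\sigma'=-(x-2)\theta/2$, symmetry among the coordinates gives

$$(\theta^{*n}*\sigma)'=-\frac{x-2n-2}{2n+2}\,\theta^{*(n+1)} . \tag{5}$$

In particular, the edge density $\rho_e=\theta*\sigma$ has $\rho_e'=-{\rm sgn}(x-4)\,kK(k')/2\pi^2$. It is concave on $(0,8)$, because $kK(k')=\int_0^{\pi/2}k(\cos^2\varphi+k^2\sin^2\varphi)^{-1/2}d\varphi$ increases with $k$.

For $\theta^{*n}*\sigma^{*m}$, both $\rho$ and $H$ are smooth away from the multiples of 4. They are continuous everywhere, except for $\rho_b$, since the Fourier transform of $\rho$ decays like $|t|^{-D/2-m}$. For $\rho_b$, the ratios considered below tend to zero at $x=4$. It thus suffices to check their monotonicity at points $x\notin4\mathbb Z$.

## 3. Results

**Theorem 1.** *Let $D\ge2$, $0<\alpha\le1$ and $\beta>0$. For either lattice and either sign of $\chi$, $R(z)$ decreases strictly from $R_0=R(0^+)\in(1,\infty]$ to 1. Put $\chi_1=\Gamma(0^+)$ and $\chi_0=\inf\Gamma$.*

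*(a) If $R_0\le1+1/\beta$, there is no bound state for $|\chi|\le\chi_1$ and exactly one for $|\chi|>\chi_1$.*

*(b) If $R_0>1+1/\beta$, then $0<\chi_0<\chi_1\le\infty$. The number of bound states is 0 for $|\chi|<\chi_0$, 1 for $|\chi|=\chi_0$, 2 for $\chi_0<|\chi|<\chi_1$, and 1 for $|\chi|\ge\chi_1$.*

*(c) When there are two states, the one nearer the band is orbitally unstable in $\ell^2$. Every other state with $|\chi|>\chi_0$ is orbitally stable.*

We call a compactly supported measure *starlike* if ${\rm Im}(g'/g)\ge0$ in the upper half-plane. Theorem 1 will follow from the next statement.

**Theorem 2.** *For either lattice, the spectral measure of $L$ at the impurity is starlike.*

### *Starlike densities*

The function $\arg g$ is bounded and harmonic, and its horizontal derivative is ${\rm Im}(g'/g)$. So a density that is positive on an interval and zero elsewhere is starlike exactly when $H/\rho$ is nondecreasing on that interval. Equivalently, $H-\kappa\rho$ *crosses once* for each real $\kappa$: it is $\le0$ to the left of some point and $\ge0$ to the right. The property is unchanged by reflection or normalization. For a starlike measure, Nevanlinna's representation gives

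$$-\frac{g'(\zeta)}{g(\zeta)}=\int\frac{d\tau(t)}{\zeta-t}, \tag{6}$$

where $\tau$ is a probability measure on the convex hull of the support (see also Ref. [8], Sec. 6.3).

We use two standard rules.

- **(S1)** Convolution with a log-concave density preserves log-concavity and the property of crossing once [12].
- **(S2)** If $u\ge0$ for $a<a_*$, $u\le0$ for $a>a_*$, and $d$ is nonincreasing, then $\int d(a)u(a)\,da\ge d(a_*)\int u(a)\,da$. The mirror statement also holds.

**Lemma 1.** *Log-concave densities are starlike, and convolutions of starlike measures are starlike.*

This lemma is not new. See Ref. [9] for related criteria, and Mergny [11] for convolution theorems of this kind. We include a proof.

*Proof.* For log-concave $\rho$, the integrand in

$$\frac{H(x)}{\rho(x)}=\int_0^\infty\frac{\rho(x-y)-\rho(x+y)}{\rho(x)}\frac{dy}{y}$$

is nondecreasing in $x$.

For the second claim we use the Ruscheweyh–Sheil-Small theorem [10]. It states that the functions $f=w+\cdots$ with ${\rm Re}(wf'/f)>1/2$ in the unit disk are closed under coefficientwise multiplication.

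Let $Y_1,Y_2\in[-b,b]$ be independent variables with starlike laws, and put $u(t)=(1+i\epsilon t)/\sqrt{1+\epsilon^2b^2}$. By Eq. (6),

$$w\big\langle(1-wu(Y_i))^{-1}\big\rangle=w\exp\Big(-\int\log(1-wu(t))\,d\tau_i(t)\Big).$$

Since $|u|\le1$, both functions belong to the class. With $V=u(Y_1)u(Y_2)$, the theorem gives

$${\rm Re}\,\frac{\langle(1-wV)^{-2}\rangle}{\langle(1-wV)^{-1}\rangle}>\frac12 .$$

Take $w=1/(1+i\epsilon\zeta)$ with ${\rm Im}\,\zeta<0$, so that $1-wV=i\epsilon(\zeta-Y_1-Y_2)+O(\epsilon^2)$. Multiplying by $\epsilon$ and letting $\epsilon\to0$ gives ${\rm Im}(g'/g)\le0$ for the law of $Y_1+Y_2$. Conjugation finishes the proof. ∎

The densities $\sigma$ and $\theta$ are both starlike: the first is log-concave, and the second has $H=0$ on $(0,4)$. Lemma 1 therefore proves Theorem 2 for $\alpha=1$.

### *From the phase to the count*

Assume Theorem 2, and apply Eq. (6) to the spectral measure of $X$. With $S_j=\int(z+t)^{-j}d\tau(t)$, we get $M_2=M_1S_1$ and $2M_3=M_1(S_1^2+S_2)$. Hence

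$$R=\frac12\Big(1+\frac{S_2}{S_1^2}\Big),\qquad R'=\frac{S_2^2-S_1S_3}{S_1^3}<0 .$$

The inequality is Cauchy–Schwarz, and it is strict because $\tau$ is not a point mass. As $z\to\infty$, $R\to1$ and $\Gamma\sim z$. By Eq. (3), $\Gamma$ either increases throughout, or decreases to a single minimum and then increases. This proves (a) and (b).

For $\chi<0$, complex conjugation turns Eq. (1) into the same equation for $X$ and $|\chi|$, up to a phase factor. At a bound state, the Hessian of the action has the two blocks

$$z+X-\frac{|\delta\rangle\langle\delta|}{M_1},\qquad z+X-(\beta+1)\frac{|\delta\rangle\langle\delta|}{M_1}.$$

The first is nonnegative with kernel spanned by $\phi$. The second has exactly one negative eigenvalue and no kernel. Both have essential spectrum in $[z,\infty)$.

Under these conditions, the Grillakis–Shatah–Strauss theorem [13] gives orbital stability if $dP/dz>0$ and instability if $dP/dz<0$, where $P=\|\phi\|^2$ varies at fixed $\chi$. Scaling gives $P=(\Gamma/|\chi|)^{2/\beta}$, which proves (c).

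It remains to prove Theorem 2 for $\alpha<1$.

### *Linear weights*

For a probability density $\rho$ and a function $c$, set

$$W[c]=\rho^2\Big(\frac{H-c}{\rho}\Big)'=\rho\,(H'-c')-\rho'(H-c). \tag{7}$$

Call $c$ *admissible* if $c(x)=\int d\eta(s)/(x+s)$, where $\eta$ is a positive measure on $[0,\infty)$ of mass at most 1.

**Lemma 2.** *Let $\rho=\theta^{*n}*\sigma^{*m}$, with $m=0$ and $n\ge2$, or with $m\ge n$. Then $(x+s)\rho$ is starlike for all $s\ge0$, and $W[c]\ge0$ for every admissible $c$.*

*Proof.* If $m\ge n$, then $\rho=\rho_e^{*n}*\sigma^{*(m-n)}$ is log-concave, and so is $(x+s)\rho$.

In general, the weighted density $(x+s)\rho$ has real part $(x+s)H-1$. It is thus starlike exactly when $W[1/(x+s)]\ge0$.

For $\rho_b$, Eq. (4) shows that $(H_b-1/(x+s))/\rho_b$ increases:

- On $(0,4)$ the numerator is negative and increasing, and $\rho_b$ increases.
- On $(4,8)$ the numerator is nonnegative, since $H_b\ge1/4$. It increases, and $\rho_b$ decreases.

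For $n>2$, symmetry among the coordinates gives

$$(x+s)\theta^{*n}=\frac n2\big[(x+2s/n)\rho_b\big]*\theta^{*(n-2)},$$

and Lemma 1 applies.

Finally, a nonzero admissible $c$ satisfies $0<c\le1/x$ and $c'\le-c^2$. At a given $x_0$, choose $s=1/c(x_0)-x_0\ge0$. Then $W[c]\ge W[1/(x+s)]\ge0$ at $x_0$. The case $c=0$ follows from Lemma 1. ∎

The fractional power enters through the symmetric function $q(x,y)=(x-y)/(x^\alpha-y^\alpha)$. Put $\gamma=1-\alpha$. The argument of $q(-r+i0,1)$ is $\pi-\arg(r^\alpha e^{i\pi\alpha}-1)$, which increases with $r$ from 0 to $\pi\gamma$. The Poisson representation of this argument, together with homogeneity, gives

$$\log q(x,y)={\rm const}+\int_0^\infty\log(x+ry)\,d\omega(r), \tag{8}$$

where $\omega$ is a positive measure of mass $\gamma$.

### *Image lattice*

Let $\rho=\theta^{*n}*\sigma^{*m}$, and let $g_L$ be the transform of the spectral measure of $L=A^\alpha$. Differentiating Eq. (8) in $x$ gives

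$$\alpha x^{\alpha-1}g_L(x^\alpha+i0)=H-c_\alpha-i\pi\rho,\qquad c_\alpha(x)=\iint\frac{\rho(y)\,dy\,d\omega(r)}{x+ry}. \tag{9}$$

We need $W[c_\alpha]\ge0$. Since $c_\alpha$ is admissible, Lemma 2 settles the cases $m=0$ and $m\ge n$.

Now let $1\le m<n$. By Eq. (5) and (S1), $\rho$ increases up to $x=2D$ and decreases afterwards. For $x\le2D$,

$$W[c_\alpha]=W[0]-\rho c_\alpha'+\rho'c_\alpha\ge0 .$$

For $2D<x<4D$ we first show that

$$xc_\alpha\le\tfrac34,\qquad -c_\alpha'\ge\tfrac98c_\alpha^2 . \tag{10}$$

Write $T\equiv xc_\alpha=\int\psi(y/x)\rho(y)\,dy$, where

$$\psi(u)=\int\frac{d\omega(r)}{1+ru}=\frac1{1-u}-\frac{\alpha}{1-u^\alpha}.$$

This function is convex and decreasing, with $\psi(0)=\gamma$ and $\psi(1)=\gamma/2$. The mean of $\rho$ is $2D$, so Jensen's inequality gives $T\ge\gamma/2$. The chord bound $\psi(y/x)\le\psi(y/4D)\le\gamma(1-y/8D)$ gives $T\le3\gamma/4$.

If $\gamma\le8/9$, the second inequality in (10) is Cauchy–Schwarz. Otherwise $4/9\le T\le3/4$. With $u=e^{2v}$,

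$$-u\psi'(u)=\frac14\Big(\frac{\alpha^2}{\sinh^2\alpha v}-\frac1{\sinh^2v}\Big)\le\frac14\Big(\frac1{v^2}-\frac1{\sinh^2v}\Big)\le\frac1{12}.$$

Hence $-x^2c_\alpha'=T-xT'\ge T-1/12\ge9T^2/8$. The last step holds at $T=4/9$ and $T=3/4$, and so between them by concavity.

Fix $x_0\in(2D,4D)$, and put $w=1/c_\alpha(x_0)>8D/3$ and $s=w+2m-x_0>0$. Let $H_0$ belong to $\theta^{*n}$. By Lemma 2, the function $H_0(y)-\kappa\theta^{*n}(y)-1/(y+s)$ crosses once on $y>-s$.

Convolve this function with the log-concave density $\sigma^{*m}$. For $x$ near $x_0$, only values with $y+s$ near or above $w-2m>0$ enter, and the result is $H-\kappa\rho-\tilde c$, where

$$\tilde c(x)=\int\frac{\sigma^{*m}(y)\,dy}{x+s-y}.$$

Choose $\kappa$ so that the result vanishes at $x_0$. By (S1) its derivative there is nonnegative, so $W[\tilde c](x_0)\ge0$.

Under $\sigma^{*m}$, the variable $Y=y-2m$ has mean 0 and variance $m$, and $|Y|\le2m\le w/2$. Jensen's inequality gives $\tilde c(x_0)\ge1/w=c_\alpha(x_0)$. Using $(1-u)^{-2}\le1+2u+8u^2$ for $|u|\le1/2$, then $D\ge2m+1$, and then Eq. (10),

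$$-\tilde c\,'(x_0)\le\frac1{w^2}\Big(1+\frac{8m}{w^2}\Big)\le\frac9{8w^2}\le-c_\alpha'(x_0).$$

Since $\rho'(x_0)\le0$, we obtain at $x_0$

$$W[c_\alpha]=W[\tilde c]+\rho\,(\tilde c\,'-c_\alpha')+\rho'(c_\alpha-\tilde c)\ge0 .$$

This proves Theorem 2 for the image lattice.

### *Cut lattice*

A Fourier transform along the wall turns $L$ into a family of Toeplitz operators with symbol $(a+2-2\cos k)^\alpha$, where $a$ has density $\theta^{*n}$. For a continuous positive symbol $f$, Szegő's theorem [14] says that the corner element of the inverse is $\exp(-\int_{-\pi}^\pi\log f\,dk/2\pi)$.

We apply this outside the spectrum, factor $\zeta^\alpha-y^\alpha=(\zeta-y)/q(\zeta,y)$, and continue analytically. The result is

$$g_L(x^\alpha+i0)=\int h(a,x)\,F(x-a)\,\theta^{*n}(a)\,da , \tag{11}$$

$$h(a,x)=\exp\int\log q(x,a+b)\,\theta(b)\,db={\rm const}\cdot\exp\iint\log(a+b+rx)\,d\omega(r)\,\theta(b)\,db .$$

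Here $F(b)=(b-2-\sqrt{b(b-4)})/2$ is the boundary value of the transform of $\sigma$.

It suffices to show that the *frozen* density $[h(\cdot,x_0)\theta^{*n}]*\sigma$ is starlike for each $x_0$. To see this, put $f_\kappa={\rm Re}\,F-\kappa\sigma$, which crosses once, and suppose that

$$\int h(a,x_0)f_\kappa(x_0-a)\,\theta^{*n}(a)\,da\ge0 .$$

Starlikeness of the frozen density lets us replace $f_\kappa(x_0-a)$ by $f_\kappa(x-a)$ for any $x>x_0$. The ratio $h(a,x)/h(a,x_0)$ is nonincreasing in $a$, so (S2) then lets us replace $h(a,x_0)$ by $h(a,x)$. Thus the phase of (11) is monotone.

Write $h(a)=h(a,x_0)$. Since $\omega$ has mass at most 1, $h$ increases, $h(a)/a$ decreases, and $0\le\arg h\le\pi$ in the upper half-plane. The last property implies [15] that $1/h(x)=c_0+\int d\eta(s)/(x+s)$, with $c_0\ge0$ and $\eta$ a positive measure on $[0,\infty)$.

The real part associated with $h\theta^{*n}$ is $h\,(H_0-c)$, where

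$$c(x)=\int\frac{1-h(a)/h(x)}{x-a}\,\theta^{*n}(a)\,da=\iint\frac{h(a)\,\theta^{*n}(a)\,da\,d\eta(s)}{(a+s)(x+s)} .$$

This $c$ is admissible, since $h(a)\int d\eta(s)/(a+s)\le1$. For $n\ge2$, Lemma 2 makes $h\theta^{*n}$ starlike, and Lemma 1 completes the proof.

### *Cut edge in two dimensions*

Lemma 2 does not cover $\theta$ itself, so the case $n=1$ needs a direct argument.

**Lemma 3.** *If $h>0$ is nondecreasing on $(0,4]$ and $h(a)/a$ is nonincreasing, then $\rho=(h\theta)*\sigma$ is starlike.*

*Proof.* On $(0,4)$, the real part associated with $h\theta$ is $\int[h(a)-h(x)]\theta(a)\,da/(x-a)\le0$. It is negative for $x<0$ and positive for $x>4$. By (S1), $H-\kappa\rho$ crosses once for every $\kappa\ge0$. Hence, once $H$ is positive, $H/\rho$ is nondecreasing.

At points where $H\le0$, it is enough to find $r\le\rho'/\rho$ with $H'-rH\ge0$.

Put $r_e=\rho_e'/\rho_e$. The function $(\sigma'-r_e\sigma)(x-a)$ crosses once in $a$ and has zero integral against $\theta$. So (S2) gives $\rho'/\rho\ge r_e$. Concavity of $\rho_e$ gives $0\le r_e\le1/x$ for $x<4$, and $-1/(8-x)\le r_e\le0$ for $x>4$.

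For $x<4$ put $\ell=4-x$. Since $\rho_b$ increases on $(0,4)$, integrating Eq. (5) gives $\rho_e\le\rho_b(16-\ell^2)/8$. Therefore

$$r_e\ge r_0\equiv\frac{2\ell}{16-\ell^2}.$$

Next, $H'-rH=\int h\,U\,\theta\,da$, where $U(a)={\rm Re}(F'-rF)(x-a)$. Explicitly,

$$U=\begin{cases}\tfrac12\big[1+r(2-x+a)\big], & x-4<a<x,\\[3pt] e^{-t}\big[\pm r-1/(2\sinh t)\big], & |x-a-2|=2\cosh t>2,\end{cases}$$

with the plus sign for $a>x$ and the minus sign for $a<x-4$. The first line is positive whenever $r$ lies between 0 and $r_e$. We treat four ranges of $x$.

*(i) $x\ge16/3$.* At $x=16/3$, ${\rm Re}\,F(x-a)$ is positive for $a<4/3$ and equals $(10/3-a)/2$ for $a>4/3$. The first two moments of $\theta$ are 2 and 6, and $(10/3-a)/\sqrt{4-a}\le5/3$ on $(0,4/3)$. Thus

$$2\int a\,{\rm Re}\,F\;\theta\,da\ge\frac23-\frac5{3\pi}\int_0^{4/3}\sqrt a\,da>0 .$$

Rule (S2) with $d=h/a$ gives $H(16/3)>0$, which covers this whole range.

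*(ii) $4<x<16/3$.* Take $r=r_e$. For $a<x-4$ we have $2\sinh t\le\sqrt{x(x-4)}\le8-x\le1/|r|$, so $U$ crosses once. Its integral against $\theta$ is nonnegative, because $\rho_e$ is starlike. Now apply (S2) with $d=h$.

*(iii) $7/4\le x<4$.* Take $r=\min\{r_0,\,1/\sqrt{\ell(\ell+4)}\}$. Then $U\ge0$ for $a<x$ and $U\le0$ for $a>x$. By (S2) it suffices to treat $h(a)=a$.

The real part associated with $a\theta$ is $-1$ on $(0,4)$, and $\sqrt{u/(u+4)}-1$ at a point $-u<0$. So $H=J(\ell)-1$ and $H'-rH=r(1-J)-J'(\ell)$, where

$$J(\ell)=\int_0^\ell\sqrt{\frac u{u+4}}\;\sigma(\ell-u)\,du .$$

For $0\le u,v\le9/4$ we have $(2-v)/\sqrt{4-v}\le1-3v/8$ and $2/\sqrt{4+u}\le1-u/12$. With $v=\ell-u$,

$$J'=\frac1{2\pi}\int_0^\ell\sqrt{\frac uv}\,\frac{(2-v)\,du}{\sqrt{(4-v)(4+u)}}\le\frac1{4\pi}\int_0^\ell\sqrt{\frac uv}\Big(1-\frac{3v}8\Big)\Big(1-\frac u{12}\Big)du=\frac\ell8\Big(1-\frac{5\ell}{32}+\frac{\ell^2}{256}\Big).$$

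In particular $J'\le\ell/8$ and $J\le\ell^2/16$, so $r_0(1-J)\ge J'$.

The polynomial bound increases on $[0,9/4]$. Evaluating it and its integral at $9/4$ gives $J'<0.19$ and $J<0.25$. Since $\sqrt{\ell(\ell+4)}\le15/4$, we also get $\sqrt{\ell(\ell+4)}\,J'<1-J$. Both possible values of $r$ are covered.

*(iv) $0<x<7/4$.* Take $r=7/(10x)\le r_0$, and discard the part of $a>x$ where $U>0$. By (S2) it again suffices to treat $h(a)=a$.

Write $a\theta(a)=B(a)/\pi$, with $B(a)=\sqrt{a/(4-a)}\ge\sqrt a/2$. The interval $(0,x)$ contributes at least

$$\frac1{4\pi}\int_0^x\sqrt a\,\big[1+r(2-x+a)\big]\,da=\frac{\sqrt x}{6\pi}(1.4+0.72x). \tag{12}$$

Where $U<0$ we have $2r\sinh t<1$, and hence $t\le5/4$. There, $u=a-x=2\sinh t\,\tanh(t/2)\le5xt/7$. Using $x/\ell\le7/9$,

$$\frac{B(a)^2}{B(x)^2}=\frac{1+u/x}{1-u/\ell}\le\frac{1+5t/7}{1-5t/9}\le e^{2t}.$$

Since $da=2\sinh t\,dt$, the negative part has modulus at most

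$$\frac{B(x)}\pi\int_0^{1/2r}(1-2rt)\,dt=\frac{B(x)}{4\pi r}\le\frac{x^{3/2}}{4.2\,\pi}.$$

For $x\le7/4$ this is smaller than (12).

Since $H$ and $\rho$ are continuous, the four ranges prove the lemma. ∎

This completes the proofs of Theorems 2 and 1.

### *Edge and corner impurities*

Near zero, the spectral density of $X$ is bounded above and below by multiples of $X^{p-1}$. Hence $M_j(0)<\infty$ exactly when $j<p$.

The density $\theta^{*n}*\sigma^{*m}$ has exponent $D/2+m-1$ at both ends. In Eq. (11), $h$ is bounded above and below, since $y^{1-\alpha}\le q(x,y)\le q(4D,4D)$. This gives the following values of $p$.

| Lattice | $\chi>0$ | $\chi<0$ |
|---|---|---|
| Image, general | $(D/2+m)/\alpha$ | $D/2+m$ |
| Cut, general | $1+D/(2\alpha)$ | $1+D/2$ |
| Image edge, $D=2$ | $2/\alpha$ | $2$ |
| Image corner, $D=2$ | $3/\alpha$ | $3$ |
| Cut edge, $D=2$ | $1+1/\alpha$ | $2$ |

If $p\le2$, then $\chi_1=\infty$ and two states exist for all $|\chi|>\chi_0$. If $2<p\le3$, then $R_0=\infty$ and $\chi_1<\infty$, so two states exist in a bounded window. On the square lattice, for every $\beta>0$:

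- A negative edge impurity has two states for all $|\chi|>\chi_0$.
- A negative corner impurity has two states in a bounded window.
- A positive edge impurity has two states for all $\chi>\chi_0$ only when $\alpha=1$. It has a bounded window for $2/3\le\alpha<1$ on the image lattice, and for $1/2\le\alpha<1$ on the cut lattice.

For smaller $\alpha$ the window closes. On the image lattice with $\chi>0$, $M_j(0)=\langle x^{-j\alpha}\rangle$, where the average is over $\theta^{*n}*\sigma^{*m}$. For $D=2$ and $\alpha\le1/3$, Jensen's inequality gives $M_1\le M_2^{1/2}$, $M_2\ge4^{-2\alpha}$ and $M_3\le\langle x^{-1}\rangle^{3\alpha}$ at $z=0$. Therefore

$$R_0\le\big(4\langle x^{-1}\rangle\big)^{3\alpha}.$$

The standard square-lattice Green functions [4,7] give $\langle x^{-1}\rangle=1-2/\pi$ at the edge and $2-16/(3\pi)$ at the corner. Both are below $3/8$, so $R_0<3/2$. Thus *a positive cubic impurity at the edge or corner of the image lattice has at most one bound state when $\alpha\le1/3$*.

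For the cut edge, Szegő's formula also gives the threshold $\chi_c$ of a positive linear impurity:

$$\frac1{\chi_c}=\frac1\pi\int_0^\pi\Big(2-\cos k+\sqrt{(2-\cos k)^2-1}\Big)^{-\alpha}dk .$$

It increases strictly with $\alpha$, from 1 to $\pi/(\pi-2)$.

### *Small exponents*

Consider any of the three square-lattice surfaces in the table. As $\alpha\to0$, the symbol of $L$ tends to 1 almost everywhere, so $\|(L-1)\delta\|\to0$. By Eqs. (9) and (11), the spectral density of $L$ at $y$ is at most ${\rm const}\cdot y^{1/\alpha}/\alpha$.

For $\chi>0$, it follows that $M_j(z)\to(1+z)^{-j}$ for all $z\ge0$. Then $R_0\to1$, so case (a) holds for each fixed $\beta$ once $\alpha$ is small. Also $\Gamma(z)\to1+z$, so the threshold tends to 1.

For $\chi<0$, $\Gamma(z)\to z$ at each $z>0$, so the threshold tends to 0. In both cases the energy of the stable state satisfies

$$\lambda\to\chi+3\qquad(\chi>1\ \text{or}\ \chi<0).$$

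Ref. [1] found $\chi+4$, with a vanishing threshold for both signs, by letting each coupling tend to zero. On the infinite lattice the sum of the couplings tends to 1, so that limit cannot be taken term by term.

## 4. Conclusions

We have determined the number of bound states of a power-law impurity for every fractional exponent and every dimension $D\ge2$. The result covers the bulk, faces, edges and corners of the image lattice, and the surface of the cut half-space. It rests on the monotone phase of the local Green function, which leaves the curve $\Gamma(z)$ with at most one turning point. One band-edge number, $R_0$, decides whether a second state appears, and that state is always unstable.

On the square lattice, fractionality acts differently on the two signs of the impurity. A negative impurity keeps a range with two states for every $\alpha$, while a positive one loses it at small $\alpha$.

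We have not shown that this loss occurs at a single critical exponent, nor decided stability at $|\chi|=\chi_0$. The proofs do not cover the corner of a cut lattice, modified on-site terms at the wall, or impurities at a finite distance from it.
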